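\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Grid}{\mathsf{Grid}}
\newcommand{\Gridhash}{\Grid^\#}
\newcommand{\up}{\diagup}
\newcommand{\dn}{\diagdown}
\newcommand{\kH}{\kappa_{\mathsf H}}
\newcommand{\kV}{\kappa_{\mathsf V}}
\newcommand{\kD}{\kappa_{\mathsf D}}

\title{On greedy griddings and the asymptotic enumeration\\ of one-corner grid classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alshammari and Bevan on the asymptotic enumeration of connected monotone grid classes with one corner.
Instead of counting the griddings of a typical permutation, we single out one of them by a local rule, and find the probability that a random gridded permutation obeys the rule.
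The eleven cases of the original result become a single product formula.
\end{abstract}

\section{Introduction}

We view a permutation $\sigma$ as the set of points $(i,\sigma_i)$.
A \emph{gridding matrix} $M$ is an array of \emph{cells}, each of which is increasing ($\up$), decreasing ($\dn$) or blank.
An \emph{$M$-gridding} of $\sigma$ cuts it into these cells by vertical and horizontal \emph{dividers}, so that the points in each cell increase, decrease or are absent, as prescribed.
Two griddings are the same if they put every point in the same cell.
We write $\Grid_n(M)$ for the set of permutations of length $n$ that have an $M$-gridding, and $\Gridhash_n(M)$ for the set of \emph{gridded permutations}: such permutations equipped with a choice of gridding.

Our subject is the \emph{connected one-corner} classes.
Here the non-blank cells of $M$ are those of one \emph{main row} and one \emph{main column}, which cross at the \emph{corner}~$C$.
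Besides $C$, the main row has $c\geqslant1$ \emph{row cells} and the main column has $r\geqslant1$ \emph{column cells}.
The cells immediately to the left of, to the right of, below and above $C$ are called $W$, $E$, $S$ and~$N$.
Some of these are missing if $M$ is \textsf{L}-shaped or \textsf{T}-shaped, and conditions on missing cells are then to be ignored.
Throughout, we let
\[
q=\sqrt{(r+c+1)^2-4rc},\qquad g=\frac{r+c+1+q}2,\qquad \lambda=\frac1g .
\]

Picture each non-blank cell as a square with one of its diagonals drawn.
Two non-blank cells form a \emph{peak} if they share a side and have opposite orientations; their diagonals then meet at the \emph{apex} of the peak.
The pairs $\{W,N\}$ and $\{S,E\}$ are \emph{links} when both their cells are increasing, and the pairs $\{W,S\}$ and $\{N,E\}$ are links when both their cells are decreasing.
So the diagonals in a link meet to form a straight line.

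The exponential growth rates of monotone grid classes were found by Bevan~\cite{BevanGrid}, and another proof was given by Albert and Vatter~\cite{AV}.
Alshammari and Bevan~\cite[Theorem~4.6 and Table~1]{AB} obtained the precise asymptotics of every connected one-corner class; see also~\cite{AlshammariThesis}.
They first locate the typical proportion of points in each cell, using Stirling's formula, Lagrange multipliers and singular vectors.
They then sort the possible corners into eleven types, and analyse the limiting distribution of the number of griddings for each, with the help of computer algebra in the hardest case.

Our contribution is a proof of their theorem that needs none of these steps.
It shows that each peak and each link simply contributes one factor to the answer (Theorem~\ref{thmMain}).
The proof is self-contained, and has three parts:
\begin{enumerate}
\item In Section~\ref{sectGreedy}, we define \emph{greedy} griddings. Every permutation in the class has one, and has at most one that leaves no non-blank cell empty.
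\item In Section~\ref{sectWords}, we encode a gridded permutation by two words, and show that the four ends of these words behave like sequences of independent letters.
\item In Section~\ref{sectCount}, we read off from these ends the probability of being greedy.
\end{enumerate}
The separate results of~\cite{AB} on limit shapes are neither used nor considered here.

Several ingredients have earlier sources.
Counting permutations by an extremal gridding is a standard device, used for geometric grid classes by Albert, Atkinson, Bouvel, Ru\v{s}kuc and Vatter~\cite{AABRV}, for one-row classes by Bevan~\cite[Chapter~3]{BevanThesis}, and for juxtapositions by Brignall and Slia\v{c}an~\cite{BS}.
Our moves are single steps of the ``dancing'' of~\cite{AB}, where peaks are also introduced, and where a link is part of a ``diagonal'' or a ``tee''.
Proposition~\ref{propGridded} is known~\cite{AB}, and its encoding is the stitching of~\cite[Chapter~4]{BevanThesis}.
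Proposition~\ref{propEnds} is a joint form of~\cite[Observation~4.4]{AB}, proved by a ratio argument of the kind used for trace monoids by Abbes and Mairesse~\cite{AM}.
What we add is an order on the cells for which extremality can be tested one point at a time, and the resulting product formula.

\section{Greedy griddings}\label{sectGreedy}

A non-blank cell other than $C$, $W$, $E$, $S$ and $N$ is \emph{remote}.
We list the non-blank cells from the outside in:
\[
\text{the remote cells, by decreasing distance from $C$;}\qquad\text{then } W,\ E,\ S,\ N,\ C.
\]
Ties are broken in any fixed way, and ``earlier'' and ``later'' refer to this list.

Let $X$ be a row cell or a column cell.
Its \emph{inner neighbour} is the adjacent cell in the direction of the corner, and its \emph{inner divider} is the divider between the two.
In a gridded permutation, the \emph{next point} of $X$ is the first point of the whole permutation beyond this divider, if there is one.
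Here we go by position if $X$ is a row cell, and by value if $X$ is a column cell.
A point \emph{fits} $X$ if, together with the points in $X$, it forms a monotone sequence with the orientation of~$X$.

We say that $X$ is \emph{extendable} if it has a next point $x$ that fits it, and either
\begin{itemize}
\item[(a)] $x$ lies in the inner neighbour of $X$, or
\item[(b)] $X$ is $W$ or $E$, and $x$ is the lowest point in $N$ or the highest point in $S$.
\end{itemize}
A gridding is \emph{greedy} if no cell is extendable.

\begin{prop}\label{propGreedy}
Every permutation in $\Grid_n(M)$ has a greedy gridding.
It has at most one greedy gridding in which every non-blank cell is occupied.
\end{prop}

\begin{proof}
If $X$ is extendable, move its inner divider past $x$.
In case~(b), also move past $x$ the row divider that separates it from the main row.
The result is a gridding in which $x$ has passed to the earlier cell $X$ and no other point has changed cell.
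This can be repeated only finitely often, so we reach a greedy gridding.

Now suppose that $G$ and $G'$ are distinct greedy griddings of one permutation, each with every non-blank cell occupied.
Let $X$ be the earliest cell whose contents differ.
Then $X\neq C$, since $C$ holds whatever the other cells leave.
The points in $X$ are consecutive in position (for a row cell) or in value (for a column cell).
The cells further out than $X$ are earlier, so this interval has the same outer end in both griddings.
Exchanging $G$ and $G'$ if necessary, we may assume that it is longer in~$G'$.

Let $x$ be the next point of $X$ in $G$, and let $Y$ be its cell in~$G$.
In $G'$ the point $x$ lies in $X$, so it fits $X$ in~$G$.
The contents of $Y$ differ in the two griddings, so $Y$ is later than~$X$.
No row or column is empty, so $Y$ is in the column (for a row cell $X$) or row (for a column cell $X$) of the inner neighbour of~$X$.
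However, $Y$ is not the inner neighbour itself, since $G$ is greedy.
This rules out a remote $X$, for which that column or row has only one non-blank cell.
It also rules out $X\in\{S,N\}$, for which the only later cell in the main row is~$C$.
Hence $X\in\{W,E\}$ and $Y\in\{S,N\}$.

Say $Y=N$, the other case being symmetric.
In $G$, the point $x$ is leftmost or rightmost in the monotone cell $N$, so it is lowest or highest there.
Since (b) fails, it is highest.
Thus every point above $x$ lies in a remote cell in $G$, and hence also in~$G'$.
But in $G'$ the point $x$ is in the main row.
So $N$ is empty in $G'$, a contradiction.
\end{proof}

\section{Gridded permutations as pairs of words}\label{sectWords}

The \emph{row word} of a gridded permutation lists the cells of the points in the main row, from bottom to top.
Its \emph{column word} lists the cells of the points in the main column, from left to right.
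The two words contain the letter $C$ equally often.

Conversely, any two words over these alphabets with equally many $C$s come from exactly one gridded permutation.
Indeed, they give the number of points in each cell, and hence the dividers.
They then give the set of positions and the set of values used by each cell, and the orientation of the cell dictates how these are paired.

\subsection{The number of gridded permutations}

\begin{prop}\label{propGridded}
We have $\big|\Gridhash_n(M)\big|\sim g^{n+1}/q$.
\end{prop}

\begin{proof}
If the corner holds $m$ points, then the $C$s cut each word into $m+1$ arbitrary words over its other letters.
So the generating function of the gridded permutations is
\[
\sum_{m\geqslant0}\frac{z^m}{(1-cz)^{m+1}(1-rz)^{m+1}}
=\frac1{(1-cz)(1-rz)-z}
=\frac1{(1-gz)(1-(g-q)z)} .
\]
The coefficient of $z^n$ is $\big(g^{n+1}-(g-q)^{n+1}\big)/q$, and $0\leqslant g-q<g$.
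\end{proof}

Let $a=1-c\lambda$ and $b=1-r\lambda$.
These are positive, because $q>|r-c|$ and so $g>\max(r,c)$.
Since the denominator above vanishes at $z=\lambda$, we have
\begin{equation}\label{eqAB}
ab=\lambda .
\end{equation}

\subsection{The ends of a typical pair of words}

Each word can be read from either end.
This gives the \emph{bottom} and \emph{top readings} of the row word, and the \emph{left} and \emph{right readings} of the column word, each named after the side from which it starts.
The \emph{signature} of a reading lists its distinct letters in order of first appearance.
We say that $Y$ \emph{precedes} $X$ in a reading if it does so in the signature.
A gridded permutation is \emph{mixed} if each of its two words can be cut into two parts that both contain every letter of its alphabet.

We compare the readings with four infinite random words, called the \emph{ideal readings}, all of whose letters are independent.
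In the ideal bottom and top readings, a letter is $C$ with probability $a$, and is any given row cell with probability~$\lambda$.
In the ideal left and right readings, it is $C$ with probability $b$, and is any given column cell with probability~$\lambda$.

\begin{prop}\label{propEnds}
As $n\to\infty$, a uniformly random element of $\Gridhash_n(M)$ is mixed with probability tending to~$1$, and the joint distribution of its four signatures converges to that for the ideal readings.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$.
Cut each ideal reading just after its $k$th $C$, to obtain a quadruple of prefixes.
Every letter has positive probability.
So we can choose $k$, and then a finite set $\mathcal Q$ of such quadruples with total probability at least $1-\varepsilon$, in which every prefix contains its whole alphabet.

Consider a quadruple in $\mathcal Q$, with $s$ letters other than $C$ in total.
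By~\eqref{eqAB}, its probability is $\lambda^sa^{2k}b^{2k}=\lambda^{s+2k}$.
Say that a gridded permutation \emph{matches} it if the four readings start with these four prefixes, and the prefixes do not overlap in either word.
Deleting the prefixes removes $2k$ copies of $C$ from each word, and is a bijection from the matching elements of $\Gridhash_n(M)$ to $\Gridhash_{n-s-2k}(M)$.
By Proposition~\ref{propGridded}, the probability of a match therefore also tends to $\lambda^{s+2k}$.

A gridded permutation matches at most one quadruple in $\mathcal Q$.
If it matches one, then it is mixed and has the same signatures as that quadruple.
The probability that it matches none has limit at most $\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\section{Counting greedy griddings}\label{sectCount}

Let $p$ be the number of peaks of $M$ that do not contain the corner.
Let $h$ and $v$ be the numbers of peaks that do contain it, in the main row and in the main column respectively, and let $d$ be the number of links.
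Reflecting $M$ from left to right changes neither these numbers nor $|\Grid_n(M)|$.
So, in the next two propositions, we assume that $C$ is increasing.

\subsection{Obstructions}

The \emph{reading of a peak} is the one that starts from the side of its apex: bottom or top for a peak in the main row, and left or right for a peak in the main column.
We define the following \emph{obstructions}, each of which is present only when $M$ has the feature stated.
\begin{itemize}
\item[(P)] For each non-corner peak, formed by $X$ and its inner neighbour $Y$: the letter $Y$ precedes $X$ in the reading of the peak.
\item[(H)] If $W$ is decreasing: the left reading starts with $C$, and $C$ precedes $W$ in the bottom reading.
\item[(V)] If $S$ is decreasing: the bottom reading starts with $C$, and $C$ precedes $S$ in the left reading.
\item[(D)] If $W$ forms a link with a cell $Y$: the left reading starts with $Y$.
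\end{itemize}
Obstructions (H$'$), (V$'$) and (D$'$) are obtained by a half-turn, which replaces $W$, $S$, left and bottom by $E$, $N$, right and top.
Thus there is one obstruction for each peak and one for each link, and they depend only on the signatures.

\begin{prop}\label{propObstructions}
A mixed gridded permutation is greedy if and only if no obstruction occurs.
\end{prop}

\begin{proof}
Let $X$ be a row cell with inner neighbour $Y$, and let $y$ be the point in $Y$ that is horizontally nearest to~$X$.
Then $X$ is extendable by~(a) exactly when $y$ is its next point and $y$ fits it.
The first requirement is automatic if $Y\neq C$.
If $Y=C$, it says that the column word, read from the side of $X$, starts with~$C$.

As for the second, if $X$ and $Y$ have the same orientation, then $y$ fits $X$ only if all the points in one of these cells are below all those in the other.
This is impossible in a mixed gridded permutation.
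If they form a peak with its apex at the top, then $y$ is the highest point in $Y$, and it fits $X$ exactly when $Y$ precedes $X$ in the top reading.
An apex at the bottom is symmetric, and so is the case of a column cell.
Hence (a) accounts precisely for (P), (H), (V), (H$'$) and~(V$'$).

Suppose $W$ is extendable by~(b), with $x$ in~$N$.
Then the left reading starts with~$N$.
The point $x$ is both leftmost and lowest among the two or more points in $N$, so $N$ is increasing.
It fits the occupied cell $W$ from above and to the right, so $W$ is increasing too.
Conversely, if both cells are increasing and the left reading starts with $N$, then $W$ is extendable by~(b).
The other three pairs follow by reflection, so (b) accounts precisely for (D) and~(D$'$).
\end{proof}

\subsection{The correction factor}

Let
\[
\kH=\frac1{1+b}=\frac1{2-r\lambda},\qquad
\kV=\frac1{1+a}=\frac1{2-c\lambda},\qquad
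\kD=1-\lambda .
\]

\begin{prop}\label{propProduct}
For the ideal readings, the probability that no obstruction occurs is $2^{-p}\,\kH^h\,\kV^v\,\kD^d$.
\end{prop}

\begin{proof}
Given a non-corner peak $\{X,Y\}$, exchange the letters $X$ and $Y$ throughout its reading.
This preserves the distribution, and almost surely reverses whether its obstruction occurs.
It affects no other obstruction.
Indeed, an obstruction names a non-corner cell in a reading only if the diagonals of its peak or link meet on that side of the cell, and the apex of $\{X,Y\}$ touches no third non-blank cell.
So each non-corner peak contributes a factor of~$\frac12$.

Of the remaining obstructions, (H), (V) and (D) depend on the left and bottom readings, and the primed ones on the other two.
By independence and symmetry, it is enough to treat the former.
By~\eqref{eqAB}, when present they have probabilities
\[
b\cdot\frac a{a+\lambda}=\frac b{1+b}=1-\kH,\qquad
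a\cdot\frac b{b+\lambda}=\frac a{1+a}=1-\kV,\qquad
\lambda=1-\kD ,
\]
respectively.
We must show that the probability of avoiding all those that are present is the product of the corresponding factors.
This is clear unless at least two are present, which can happen in just two ways.

If $W$ is increasing, then they are (V) and (D), with $Y=N$.
These are independent, since an initial $N$ has no bearing on whether $C$ precedes~$S$.

If $W$ is decreasing, then so is $S$, and all three are present, with $Y=S$.
Now (D) excludes both (H) and~(V).
Moreover, (H) and (V) occur together exactly when both readings start with $C$, which has probability $ab=\lambda$.
So the probability of avoiding all three is
\[
1-\Big(\frac b{1+b}+\frac a{1+a}-\lambda\Big)-\lambda
=\frac{1-ab}{(1+a)(1+b)}
=\kH\,\kV\,\kD . \qedhere
\]
\end{proof}

The enumeration now follows.

\begin{thm}\label{thmMain}
Suppose $M$ is a connected one-corner matrix with $r+1$ rows and $c+1$ columns.
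If it has $p$ non-corner peaks, $h$ corner peaks in its main row, $v$ corner peaks in its main column, and $d$ links, then
\[
\big|\Grid_n(M)\big|\;\sim\;2^{-p}\,\frac{(1-\lambda)^d}{(2-r\lambda)^h\,(2-c\lambda)^v}\;\frac gq\;g^n .
\]
\end{thm}

\begin{proof}
We may assume that $C$ is increasing.
By Proposition~\ref{propGreedy}, $|\Grid_n(M)|$ is at least the number of elements of $\Gridhash_n(M)$ that are greedy and mixed, and at most the number that are greedy.
By Propositions~\ref{propEnds}, \ref{propObstructions} and~\ref{propProduct}, both numbers are asymptotic to $2^{-p}\kH^h\kV^v\kD^d\,|\Gridhash_n(M)|$.
Proposition~\ref{propGridded} completes the proof.
\end{proof}

\subsubsection*{Worked example}

With dots for blank cells, let
\[
M=\begin{pmatrix}
\cdot&\dn&\cdot&\cdot&\cdot\\
\cdot&\up&\cdot&\cdot&\cdot\\
\dn&\up&\up&\dn&\up\\
\cdot&\dn&\cdot&\cdot&\cdot
\end{pmatrix}.
\]
Here $r=3$ and $c=4$, so $q=4$ and $g=6$.
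Also $p=3$ and $h=v=d=1$, the link being $\{W,S\}$.
Hence
$|\Grid_n(M)|\sim\frac18\cdot\frac23\cdot\frac34\cdot\frac56\cdot\frac32\cdot6^n=\frac5{64}\cdot6^n$.

\subsection{The eleven corner types}

In~\cite{AB}, the result is stated as $|\Grid_n(M)|\sim2^{-p}\kappa(\tau)\,\theta^\#g^n$, where $\theta^\#=g/q$ and $\kappa(\tau)$ is tabulated for each corner type $\tau$ and its quarter-turn $\tau^{\mathsf R}$.
We finish by checking that Theorem~\ref{thmMain} gives the same constants.

They are expressed there in terms of $\lambda=(r+c+1-q)/(2rc)$, which equals our $1/g$, and
\[
\alpha=\frac1q,\qquad
\beta=\frac{c-r+q-1}{2cq}=b\alpha,\qquad
\gamma=\frac{r-c+q-1}{2rq}=a\alpha .
\]
The basic entries are $\kappa(L_0)=1$ and $\kappa(L_7)=1-\lambda=\kD$, together with
\begin{align*}
\kappa(L_1)&=\frac12\Big(1+\frac{c\alpha\lambda}{\alpha+\gamma}\Big)=\frac12\Big(1+\frac{1-a}{1+a}\Big)=\kV,\\
\kappa(L_1^{\mathsf R})&=\frac12\Big(1+\frac{r\alpha\lambda}{\alpha+\beta}\Big)=\frac12\Big(1+\frac{1-b}{1+b}\Big)=\kH,\\
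\kappa(L_3)&=\frac{\lambda(1-\lambda)}{(1-(c-1)\lambda)(1-(r-1)\lambda)}=\frac{ab\,(1-\lambda)}{(a+ab)(b+ab)}=\kH\kV\kD .
\end{align*}
The others are products of these, as recorded in Table~\ref{tblTypes}.
In every row the value is $\kH^h\kV^v\kD^d$.
The rotated types follow on exchanging $h$ with $v$, and $L_1$ with~$L_1^{\mathsf R}$.
In particular, $L_3$ and $X_7$ always have the same correction factor.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
$\begin{array}{|c|ccccc|ccc|c|}
\hline
\tau&C&W&E&S&N&h&v&d&\kappa(\tau)\\\hline
L_0&\dn&&\dn&\dn&&0&0&0&1\\
L_1&\dn&&\dn&\up&&0&1&0&\kV\\
L_3&\dn&&\up&\up&&1&1&1&\kH\kV\kD\\
L_4&\up&&\dn&\dn&&1&1&0&\kappa(L_1)\,\kappa(L_1^{\mathsf R})\\
L_7&\up&&\up&\up&&0&0&1&\kD\\
T_2&\dn&\dn&\up&\dn&&1&0&1&\kappa(L_1^{\mathsf R})\,\kappa(L_7)\\
T_4&\up&\dn&\dn&\dn&&2&1&1&\kappa(L_1^{\mathsf R})\,\kappa(L_3)\\
T_5&\up&\dn&\dn&\up&&2&0&0&\kappa(L_1^{\mathsf R})^2\\
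X_0&\dn&\dn&\dn&\dn&\dn&0&0&2&\kappa(L_7)^2\\
X_4&\up&\dn&\dn&\dn&\dn&2&2&2&\kappa(L_3)^2\\
X_7&\up&\dn&\up&\up&\dn&1&1&1&\kappa(L_1)\,\kappa(L_1^{\mathsf R})\,\kappa(L_7)\\\hline
\end{array}$
\caption{The corner types and correction factors of~\cite{AB}, with their corner peaks and links}\label{tblTypes}
\end{table}

Finally, the proof of Theorem~\ref{thmMain} applies unchanged when $r=0$, with any cell in the role of~$C$.
Then $g=q=c+1$ and $\kH=\frac12$.
So we also recover~\cite[Theorem~2.5]{AB}: a class with a single row of $k$ cells and $p'$ peaks has asymptotically $2^{-p'}k^n$ permutations of length~$n$.

\begin{thebibliography}{9}

\bibitem{AM}
S.~Abbes and J.~Mairesse.
Uniform generation in trace monoids.
arXiv:1506.02455, 2015.

\bibitem{AABRV}
M.~H. Albert, M.~D. Atkinson, M.~Bouvel, N.~Ru\v{s}kuc and V.~Vatter.
Geometric grid classes of permutations.
\emph{Trans. Amer. Math. Soc.}, 365(11):5859--5881, 2013.

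\bibitem{AV}
M.~Albert and V.~Vatter.
An elementary proof of Bevan's theorem on the growth of grid classes of permutations.
\emph{Proc. Edinb. Math. Soc.}, 62(4):975--984, 2019.

\bibitem{AlshammariThesis}
N.~Alshammari.
\emph{On the asymptotic enumeration of monotone grid classes of permutations}.
PhD thesis, University of Strathclyde, 2025.

\bibitem{AB}
N.~Alshammari and D.~Bevan.
On the asymptotic enumeration and limit shapes of monotone grid classes of permutations.
\emph{Discrete Math. Theor. Comput. Sci.}, 27(1), Permutation Patterns 2024, \#2, 2025.
arXiv:2408.00607.

\bibitem{BevanGrid}
D.~Bevan.
Growth rates of permutation grid classes, tours on graphs, and the spectral radius.
\emph{Trans. Amer. Math. Soc.}, 367(8):5863--5889, 2015.

\bibitem{BevanThesis}
D.~Bevan.
\emph{On the growth of permutation classes}.
PhD thesis, The Open University, 2015.
arXiv:1506.06688.

\bibitem{BS}
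R.~Brignall and J.~Slia\v{c}an.
Juxtaposing Catalan permutation classes with monotone ones.
arXiv:1611.05370, 2016.

\end{thebibliography}

\end{document}
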